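\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact completeness of the 2D Ising model with real fields at a fixed temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the partition function of every discrete classical spin model with finite energies equals, up to an efficiently computable factor, that of a 2D Ising model with real and bounded parameters. The identity has no error term, and it extends to the whole Gibbs distribution. The temperature of the 2D model can be fixed anywhere below Onsager's critical value. Its couplings $0,\pm1$ form a periodic pattern that is independent of the original model, which enters only through arbitrarily weak magnetic fields. The overhead is polynomial in the total interaction strength and in the size of a circuit that computes the energy. When the temperature is left free, we also determine the optimal number of spins, up to a constant factor, for bounded-degree, $k$-body and arbitrary models.
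\end{abstract}

\maketitle

{\it 1. Introduction.---}
Transformations that preserve the partition function are among the oldest tools for comparing classical spin models \cite{Fi59}. The 2D Ising model with fields is a natural endpoint for such transformations, since its ground state problem is NP-hard \cite{Ba82}. Van den Nest, D\"ur and Briegel \cite{Va08} proved that it is \emph{complete}: its partition function specializes to that of any $q$-state model. In their construction the couplings are fixed and all information resides in the fields. The parameters, however, are complex, and some fields are infinite. They asked whether real parameters suffice.

Later work gave an algorithmic proof of the complex result \cite{Ka12}, extended its efficiency to $k$-body models, and showed that real parameters suffice for Ising models if one passes to a 3D lattice \cite{De09}. For two dimensions, De las Cuevas and Cubitt \cite{De16} proved that real parameters reproduce the spectrum of any model below a cutoff $\Delta$, and its partition function up to an error $O(e^{-\Delta})$. The couplings grow with $\Delta$, so that equality is reached only when they are infinite. The same is true of the translationally invariant models of Ref.~\cite{Ko19} and of the general theory of Ref.~\cite{Re24}. Exact real mappings from many-body to pairwise interactions are known \cite{Fi59,Yo19}, but they do not make the interaction graph planar.

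In this paper we obtain equality with real parameters which are bounded independently of the original model. More precisely, fix any $K>K_c=\frac12\ln(1+\sqrt2)$ and any $h_0>0$. We construct one periodic pattern of couplings $J_{ij}\in\{0,\pm1\}$ on the square lattice such that, for every spin model $H$ and every inverse temperature $\beta$, suitable fields $|h_i|\le h_0$ give
\begin{equation}\label{main}
\sum_{\sigma:\,\Phi(\sigma)=s}
e^{K\sum J_{ij}\sigma_i\sigma_j+\sum h_i\sigma_i}=A\,e^{-\beta H(s)}
\end{equation}
for all configurations $s$. Here $\Phi$ takes iterated majority votes on disjoint blocks of spins, and $A$ is efficiently computable. Summing over $s$ yields $Z_{\rm 2D}=A\,Z$. The construction is efficient even for interactions that involve all spins at once, provided a small circuit computes them.

The proof has three ingredients. First, the thermal errors of a finite gadget can be cancelled by adjusting its fields (Sec.~3). Second, the hard constraints of a large network can be removed exactly by running a two-state Markov chain through it (Sec.~4). Third, an exact inverse renormalization step halves the strength of all interactions at a constant cost in size (Secs.~5--7). Several devices are borrowed. Circuits in ground states, with flag spins that carry the energies, come from Refs.~\cite{Ba82,Gu12,De16}. The use of two ordered phases as a logical spin is familiar from hardness proofs \cite{Sl10,Po26}, and error suppression by iterated majority goes back to von Neumann \cite{vN56}.

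{\it 2. Classical spin models.---}
We describe a model on $n$ spins $s_a=\pm1$ by a Boolean circuit with input $s$ and two-input gates. Let $S$ be the number of inputs and gates, let $f_a(s)\in\{0,1\}$ be their values, and let
\begin{equation}\label{target}
\beta H(s)=\sum_{a=1}^S E_af_a(s),\qquad {\cal E}=\sum_a|E_a|,
\end{equation}
with real $E_a$. We write $W=e^{-\beta H}$ and $Z=\sum_sW(s)$. Every Hamiltonian with finite energies has this form. A $q$-state spin is encoded in $\lceil\log_2q\rceil$ bits, so that each state has one or two code words, and $\ln2$ is added to $\beta H$ when it has two. For fixed $q$ and $k$, each $k$-body term needs a bounded number of gates. Nonlocal energies can also have polynomial $S$. An example is the random-cluster model with any real cluster weight $Q>0$, for which the $f_a$ include the statements that a vertex is the first of its cluster.

A general 2D Ising model has the weight $\exp(\sum K_{ij}\sigma_i\sigma_j+\sum h_i\sigma_i)$ on an $L\times L$ lattice with free boundaries. Its \emph{strength} is the largest of the $|K_{ij}|$ and $|h_i|$. A \emph{tile} is such a model on a rectangle, with $r$ distinguished boundary spins called \emph{terminals}. The weight of a tile is the function of the terminals obtained by summing over its other spins.

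We will often use the matrix
\begin{equation}
N_u(x,x')=\tfrac12(1+uxx'),\qquad N_uN_{u'}=N_{uu'}.
\end{equation}
For $|u|\le1$ it flips a spin with probability $(1-u)/2$, and we call $u$ its \emph{bias}. On a function of several spins, $N_u$ acts on every argument. Both $N_u$ and $N_u^{-1}=N_{1/u}$ leave constants unchanged. The sign $\propto$ denotes equality up to a positive factor that does not depend on the spins.

{\it 3. Exact tiles.---}
Our first statement is that one planar gadget realizes all positive functions of a few spins.

(A) \emph{For every $r$ there are a constant $c_r$ and a square tile with couplings $J_{ij}\in\{0,\pm1\}$ with the following property. Let $\Lambda\ge1$ and $\Delta\ge c_r\Lambda$. Then every positive function $g$ of $r$ spins with $|\ln g|\le\Lambda$ is proportional to the weight of the tile with couplings $\Delta J_{ij}$ and suitable real fields $|h_i|\le c_r\Delta$.}

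To show this, we first work at zero temperature and identify a spin $\sigma$ with the bit $(1+\sigma)/2$. The penalty $2(a-b)^2$ equals $1-\sigma_a\sigma_b$ and serves as a wire. The penalty $2(a+b+c-1)^2$ is an antiferromagnetic triangle with unit couplings and unit fields. For given bits $a,b$, the constraints
\[
a+y+z=1,\quad b+y'+z=1,\quad y+y'+z'=1
\]
have a unique solution, with $z={\rm NOR}(a,b)$ and $z'={\rm XNOR}(a,b)$. They are enforced by three triangles, joined in a ring by three wires. All nine spins have degree at most three and lie on the outer face, so this gate can be used in any planar circuit. Two wires $a,b$ are crossed by computing $c={\rm XNOR}(a,b)$, followed by ${\rm XNOR}(a,c)=b$ and ${\rm XNOR}(c,b)=a$.

We use these gates to compute $R=2^r$ \emph{flags} $\varphi_\xi$ from the terminals $x$, where $\varphi_\xi=1$ if $x=\xi$ and $\varphi_\xi=0$ otherwise. The resulting plane graph has degree at most four. It can therefore be drawn in a large enough piece of the square lattice, with edges as disjoint paths \cite{Ta87}, and its terminals can be led to prescribed, well separated boundary sites. On each path we give one bond the original sign and the others the sign $+1$. Minimizing over the inner spins of the path returns the original bond, up to a constant. We thus obtain an integer-valued Ising energy $U(x,y)\ge0$, where $y$ denotes the spins other than the terminals. For each $x$ it vanishes on $\mu(x)\ge1$ configurations $y$, all of which have the correct flags.

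Now multiply $U$ by $\Delta$ and add fields on the flags, depending on parameters $\theta\in[-\frac12,\frac12]^R$, so that the weight is proportional to
\begin{multline}\label{tile}
\sum_ye^{-\Delta U(x,y)}\prod_\xi
\Big[\frac{g(\xi)(1+\theta_\xi)}{\mu(\xi)}\Big]^{\varphi_\xi}\\
=g(x)\,[1+\theta_x+\varepsilon_x(\theta)].
\end{multline}
The term $\varepsilon_x$ collects the configurations with $U\ge1$. Their number depends only on $r$, and each contributes at most $e^{\Lambda-\Delta}(2e^\Lambda)^R$. Hence
\begin{equation}\label{eps}
|\varepsilon_x(\theta)|\le e^{c_r'\Lambda-\Delta}
\end{equation}
for some constant $c_r'$.

This error can be cancelled. Suppose that $|\varepsilon_x|\le\varepsilon_0\le1/(4R)$ on the cube. Since $\varepsilon_x$ is affine in each $\theta_\xi$ separately, its partial derivatives are bounded by $2\varepsilon_0$. The map $\theta\mapsto-\varepsilon(\theta)$ therefore sends the cube into itself and contracts the maximum norm by a factor $2R\varepsilon_0\le\frac12$. Its iterates converge to a point with
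\begin{equation}\label{fix}
\theta+\varepsilon(\theta)=0,\qquad|\theta_\xi|\le\varepsilon_0 .
\end{equation}
At this point the right-hand side of Eq.~(\ref{tile}) is exactly $g(x)$, which proves (A).

{\it 4. Removing hard constraints.---}
Statement (A) cannot be applied to $W$ itself, since the tile is exponentially large in $r$. We will apply it to the cells of a \emph{vertex model}. By this we mean a square array of cells with a bounded number of spins on each side, where cell $i$ has a weight $g_i$ that depends on the spins on its four sides. The spins $s_1,\dots,s_n$ are among these. Each of them enters the weight of one cell only, and these $n$ cells are distinct. The weight of the model is $\prod_ig_i$, summed over all spins other than $s$. We call the model \emph{deterministic} if $g_i\ge0$ and, for every $s$, exactly one term of this sum is nonzero.

The function $W$ is the weight of a deterministic vertex model of side $S$. Row $a$ carries the bit $f_a$. Column $a$ picks up the two inputs of gate $a$ from their rows and brings them to the diagonal cell. That cell checks the gate, or reads $s_a$ if $a$ is an input, and supplies the factor $e^{-E_af_a}$. Any violation of these rules has weight zero. Such zeros are not allowed in (A), and we now remove them. For later use we also compensate for a small readout noise.

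(B) \emph{Let $W$ be the weight of a deterministic vertex model. There is an $\eta\in(0,1]$ such that, for every $p\in[0,\eta/4]$, the function $N_{1-2p}^{-1}W$ is proportional to the weight of a vertex model on the same array, with at most two more spins per side and with all cell weights in $[\eta/4,1]$. For the model above, $\ln(1/\eta)=O(S^2+{\cal E})$.}

Write $g_i=\chi_i\omega_i$, where $\chi_i\in\{0,1\}$ and $\omega_i$ takes only the nonzero values of $g_i$. Rescale the cells, and $W$ with them, so that $\max\omega_i=\frac14$. Put $\alpha_i=\min\omega_i$ and $\alpha=\prod_i\alpha_i$. Fix a path that visits every cell once. An extra spin on each side crossed by this path can serve as the index in a product of $2\times2$ matrices, one per cell. By induction on the number of factors,
\[
\Big[\prod_i\begin{pmatrix}\alpha_i&\omega_i-\alpha_i\\0&\omega_i\end{pmatrix}\Big]_{12}
=\prod_i\omega_i-\alpha .
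\]
We replace $\omega_i$ by this matrix and keep the factor $\chi_i$. As the model is deterministic, its weight becomes $W-\alpha$, and all cell weights lie in $[0,\frac14]$. Let $\nu$ be the number of spins summed over in the new model, and set $\eta=2^{-\nu}\alpha$.

Next, in the cell containing $s_a$ we replace the weight $g(s_a)$ by $(1+\gamma)g(s_a)-\gamma g(-s_a)$, where $\gamma=p/(1-2p)\le\eta/2$. This applies $N_{1-2p}^{-1}$. The total weight is now $N_{1-2p}^{-1}W-\alpha$, and the cell weights $g_i'$ lie in $[-\eta/2,\frac12]$.

Finally, consider the matrix
\begin{equation}\label{reset}
M(g)=\frac1{1+\eta}\begin{pmatrix}\eta+g&1-g\\\eta(1-g)&1+\eta g\end{pmatrix}.
\end{equation}
It equals $gI+(1-g)M(0)$, and $M(0)^2=M(0)$. It follows that $M(g)M(g')=M(gg')$. (For $0\le g\le1$ this is a Markov chain that forgets its state with probability $1-g$. Embedding signed products in stochastic ones is an idea from automata theory \cite{Tu69}.) For $g\in[-\eta/2,\frac12]$ all four entries lie in $[\eta/4,1]$. We replace $g_i'$ by $M(g_i')$, using a second extra spin along the path, and take the $11$ entry of the product. The total weight is
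\begin{equation}
\sum\frac{\eta+\prod_ig_i'}{1+\eta}
=\frac{2^\nu\eta+N_{1-2p}^{-1}W-\alpha}{1+\eta},
\end{equation}
where the sum runs over the $\nu$ spins. The constants cancel, and (B) follows.

We may now pad all sides to the same number of spins and replace every cell by the tile (A), with neighboring tiles sharing their terminals. This gives \emph{a 2D Ising model of side $O(S)$ and strength $O(S^2+{\cal E})$ in which the marginal of $n$ spins is proportional to $N_{1-2p}^{-1}W$}. For $p=0$ this is already exact completeness with finite real parameters. It remains to bring the strength down to a constant.

{\it 5. Ferromagnetic strips.---}
We will replace a strongly coupled spin by a piece of ordered ferromagnet. Take a strip of $w\ge2$ rows with coupling $K$, zero field and free boundaries. Its columns are numbered $0,\dots,(D+1)\ell$, where $\ell=w^2$. In each of the columns $\ell,2\ell,\dots,D\ell$ choose either the top or the bottom spin, and call these spins \emph{ports}.

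(C) \emph{The distribution of the ports differs by at most $\delta$, in total variation, from}
\begin{equation}\label{star}
\frac12\sum_{s=\pm1}\prod_{k=1}^DN_t(x_k,s),
\end{equation}
\emph{where $t$ depends only on $K$ and $w$. For fixed $D$ the following holds.}

(i) \emph{If $K>K_c$ is fixed and $w\to\infty$, then $\delta\to0$ and $t\to m_b$, where $m_b=m_b(K)>0$.}

(ii) \emph{If $w$ is fixed and $K\to\infty$, then $\delta=O(e^{-Kw})$ and $1-t=O(e^{-2K})$.}

For a column configuration $\zeta$ with $j$ broken vertical bonds, let $b(\zeta)=e^{-Kj}$. The transfer matrix is $T(\zeta,\zeta')=b(\zeta)e^{-2K{\rm d}(\zeta,\zeta')}b(\zeta')$, where d is the Hamming distance. It is positive definite and commutes with the global spin flip $F$. Let $|e\rangle$ and $|o\rangle$ be its leading even and odd unit eigenvectors. The vector $|e\rangle$ is positive and has the largest eigenvalue. Let $\hat T$ be $T$ divided by this eigenvalue, let $\lambda$ be the eigenvalue of $\hat T$ on $|o\rangle$, and let $\rho$ be the largest remaining one. In both limits we will have $\rho<\lambda$.

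Let $\hat\sigma$ be the top spin of a column, and choose the sign of $|o\rangle$ so that $t=\langle e|\hat\sigma|o\rangle\ge0$. By reflection symmetry the bottom spin has matrix element $\pm t$. A negative value would anticorrelate distant top and bottom spins of the infinite strip, contrary to Griffiths' inequality. Hence it is $t$ as well.

The probability of $x$ is proportional to
\[
\langle b|\hat T^\ell Q_1\hat T^\ell\cdots Q_D\hat T^\ell|b\rangle,
\qquad Q_k=\tfrac12(1+x_k\hat\sigma_k),
\]
with $\hat\sigma_k$ the top or bottom spin. Let $P$ be the projector on $|e\rangle$ and $|o\rangle$, and put
\begin{equation}\label{delta}
\delta_0=1-\lambda^\ell+(2e^K)^w\rho^\ell .
\end{equation}
Then $\|\hat T^\ell-P\|\le\delta_0$. The vector $|b\rangle$ is even, with $\|b\|\le2^w$ and $\langle e|b\rangle\ge e^{-Kw}$, so $\hat T^\ell|b\rangle/\langle e|b\rangle$ is within $\delta_0$ of $|e\rangle$. In the basis $|\pm\rangle=(|e\rangle\pm|o\rangle)/\sqrt2$, the matrix $PQ_kP$ is diagonal with entries $N_t(x_k,\pm1)$. Making these replacements gives Eq.~(\ref{star}) with $\delta=O(\delta_0)$.

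For (i) we use two facts from the exact solution at $K>K_c$. The spectrum of the strip with free edges satisfies $1-\lambda=O(e^{-aw})$ and $\rho\le e^{-a}$ for some $a=a(K)>0$ \cite{Ab71}. Thus $\delta_0\to0$. Moreover, the correlation of two boundary spins of the free half-plane tends to a limit $m_b^2>0$ at large distance \cite{MW67}. In the infinite strip this correlation, at distance $j$, differs from $t^2\lambda^j$ by at most $\rho^j$. Letting first $w$ and then $j$ tend to infinity gives $t\to m_b$.

For (ii), note that $T$ differs by $O(e^{-K})$ from the projector on the two aligned columns. Hence its two leading eigenvalues tend to one, and $\rho=O(e^{-K})$. Also, $|+\rangle$ is within $O(e^{-K})$ of the all-plus column, so $t=\langle+|\hat\sigma|+\rangle=1-O(e^{-2K})$. Finally, $\tr(T^\ell F)$ is a sum over antiperiodic configurations, which have a broken bond in each of the $w$ rows. Therefore $1-\lambda^\ell+O(\rho^\ell)=\tr(\hat T^\ell F)=O(e^{-2Kw})$. As $\ell\ge2w$, Eq.~(\ref{delta}) gives $\delta_0=O(e^{-Kw})$.

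{\it 6. Tiles with weak interactions.---}
A strip is only approximately a single spin. Inside one tile, however, this error can be cancelled together with the error (\ref{eps}). The price is a known noise on the terminals.

(D) \emph{Fix $r$, $K>K_c$, $h_0>0$ and $\Lambda\ge1$. There are a tile with couplings in $\{0,\pm K\}$ and a bias $\tau\ge\tau_0:=\frac12m_b\tanh K$ with the following property. For every positive $g$ with $|\ln g|\le\Lambda$, suitable fields $|h_i|\le h_0$, vanishing on the terminals, give the tile a weight proportional to $N_\tau g$.}

\emph{If $\Lambda=rK$, $h_0=K$ and $K$ is at least a constant $K_0(r)$, the size of the tile can be chosen independent of $K$, and $\tau\ge1-e^{-K}$.}

We lay equal strips like bricks in a wall, so that each touches two bricks above and two below. The bricks then form a square lattice, rotated by $45^\circ$. On this lattice we draw the model $U$ of Sec.~3, with its terminals in the top and bottom courses. Each of its spins is now a brick. We attach four kinds of factors to the ports, and note the effect that each would have if Eq.~(\ref{star}) were exact.

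(a) For a bond of $U$ with sign $J$, we join $\kappa$ pairs of facing ports by couplings $JK$. This gives the coupling $J\Delta$, with $\Delta=\kappa\artanh(t^2\tanh K)$.

(b) A field $h$ on a port gives the field $\artanh(t\tanh h)$. We use enough such ports to produce the fields of Eq.~(\ref{tile}) at $\theta=0$, keeping $|h|\le h_0$.

(c) One port $x$ of the flag brick $\xi$ receives the factor $1+\theta_\xi(1+x/t)/2$. This gives the factor $(1+\theta_\xi)^{\varphi_\xi}$.

(d) One port of each terminal brick is coupled with strength $K$ to an adjacent spin outside the wall. These spins are the terminals of the new tile. This gives the factor $N_\tau$, with $\tau=t\tanh K$.

All other couplings outside the bricks vanish. We take $D$ so large that no two factors need the same column of a brick. The weight of the tile, divided by the zero-field partition functions of the bricks, is then
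\begin{equation}\label{brick}
B\,N_\tau\big\{g\,[1+\theta+\varepsilon(\theta)+\varepsilon'(\theta)]\big\}.
\end{equation}
Here $B>0$ is the product of the constants left by (a)--(d), and does not depend on $\theta$. The term $\varepsilon'$ is defined by this equation and accounts for the deviation from Eq.~(\ref{star}). It is again affine in each $\theta_\xi$. It satisfies $|\varepsilon'|\le\Gamma\delta$, where $\Gamma$ is twice the number of bricks, times the maximal modulus of the product of the factors (a)--(d), times $\tau^{-r}e^\Lambda/B$.

For the first claim, choose $\varepsilon_0\le1/(4R)$ so small that the factor (c) is positive and amounts to a field of size at most $h_0$ whenever $|\theta_\xi|\le\varepsilon_0$ and $t\ge m_b/2$. Using Eq.~(\ref{eps}), choose $\kappa$ so that $|\varepsilon|\le\varepsilon_0/2$ for all $t\in[m_b/2,1]$. Then choose the number of ports in (b), and $D$, to suffice for all such $t$. None of these choices involves $w$, and $\Gamma$ stays bounded as $w\to\infty$. By (i), a large $w$ gives $t\ge m_b/2$ and $|\varepsilon'|\le\varepsilon_0/2$. We now solve Eq.~(\ref{fix}) with $\varepsilon+\varepsilon'$ in place of $\varepsilon$, and the weight (\ref{brick}) becomes $BN_\tau g$.

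For the second claim, take $\varepsilon_0=1/(4R)$. By (ii), for any fixed $w$ and large $K$, each pair in (a) contributes between $K/2$ and $K$, and each port in (b) can contribute any field of size up to $K/2$. The coupling and the fields that we need are $O(K)$. Hence $\kappa$ and $D$ can be chosen depending only on $r$, and $\Gamma\le e^{c''_rK}$ with $c''_r$ independent of $w$. Fix $w>c_r''$. Then $\Gamma\delta=O(e^{(c_r''-w)K})$ and $1-\tau=O(e^{-2K})$, so the same argument applies for all large $K$.

{\it 7. Completeness at a fixed temperature.---}
We can now prove the main result.

\emph{For every $K>K_c$ and $h_0>0$ there is a doubly periodic pattern $J_{ij}\in\{0,\pm1\}$ such that every model (\ref{target}) satisfies Eq.~(\ref{main}), with real fields $|h_i|\le h_0$, on a square lattice of side}
\begin{equation}\label{size}
L=O\big(S\,(S^2+{\cal E})^c\big).
\end{equation}
\emph{Here $c$ is an absolute constant. The fields and $\ln A$ can be computed in time polynomial in $S$, ${\cal E}$ and the desired number of digits.}

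Consider first any 2D Ising model of strength at most $\Lambda$. We split every bond into $d$ parallel bonds and decorate each with a new spin:
\begin{equation}
e^{K_{ij}\sigma_i\sigma_j}\propto\prod_{k=1}^d\sum_{x_k}N_u(x_k,\sigma_i)N_{u'}(x_k,\sigma_j).
\end{equation}
Here $u=\sqrt{\tanh(\Lambda/d)}$ and $u'=\tanh(K_{ij}/d)/u$, so that $|u'|\le u$. A bond that is missing at the boundary is represented by $d$ spins attached with bias zero. To every site we also attach an odd number $d'$ of \emph{readout} spins with bias $v$. Summing over the original spin at a site now leaves a function of $r=4d+d'$ spins,
\begin{equation}\label{site}
\sum_\sigma e^{h\sigma}\prod_{k=1}^rN_{u_k}(x_k,\sigma)\propto(N_\tau g)(x),
\end{equation}
where
\[
g(x)=\sum_\sigma e^{h\sigma}\prod_{k=1}^r\Big(1+\frac{u_k}{\tau}\sigma x_k\Big).
\]
If $g$ meets the conditions of (D), we replace this function by a tile. The tiles are themselves laid like bricks, each sharing $d$ terminals with each of its two upper and two lower neighbors. The readout terminals are not shared. The result is a new 2D Ising model. Its readout spins are distributed exactly as if one sampled the old model and copied every spin $d'$ times, with independent flips of probability $(1-v)/2$. We use this step in two ways.

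First we use it to halve the strength. Let $\Lambda_*=\max\{20,K_0(35)\}$ and $\Lambda\ge2\Lambda_*$. Take $d=8$, $d'=3$ and $v=1-2e^{-\Lambda/4}$, so that $r=35$, and use the second part of (D) with the coupling $K'=\Lambda/2$. Since $1-\tanh y\ge e^{-2y}$ for $y\ge0$, every bias satisfies $1-|u_k|\ge\frac12e^{-K'/2}$. Hence
\[
1-|u_k|/\tau\ge\tau-|u_k|\ge\tfrac12e^{-K'/2}-e^{-K'}\ge e^{-K'}.
\]
It follows that $e^{-35K'}\le g\le2^{36}e^{2K'}\le e^{35K'}$, as (D) requires. The new model has strength at most $\Lambda/2$, and its side is larger by at most an absolute constant factor. Starting from $\Lambda_0=2^m\Lambda_*$, we apply this step $m$ times and obtain models of strength at most $\Lambda_j=2^{-j}\Lambda_0$, $j=0,\dots,m$.

Second, we apply the step once more to the model of strength $\Lambda_*$, now with the prescribed $K$ and $h_0$. Choose $d$ so that $u\le\tau_0/2$, and take $v=\tau_0/2$. Choose $d'$ so that the majority of $d'$ readouts is wrong with probability $p_m\le\frac1{12}e^{-\Lambda_*/4}$. Then $2^{-r}\le g\le2^{r+1}e^{\Lambda_*}$ for any $\tau\ge\tau_0$, so the first part of (D) applies. The resulting tile depends only on $K$ and $h_0$, and its periodic repetition defines the pattern $J_{ij}$. We cut out a square containing all tiles that are in use, and put zero field on the rest. The rest is attached only through terminals of bias zero, on which the weights of the used tiles do not depend. It therefore contributes a constant factor.

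We now read off a spin of the initial model by taking majorities along its tree of readouts. Different spins have disjoint trees with independent flips, and the majority is an odd function. The outcomes are thus the initial spins, flipped independently with a probability $p_0$ that can be computed recursively. If $p_j$ is the corresponding probability for the $j$th model, then
\[
p_j\le3\big(e^{-\Lambda_j/4}+p_{j+1}\big)^2\qquad(j<m).
\]
We claim that $p_j\le\frac1{12}e^{-\Lambda_j/4}$. This holds for $j=m$. If it holds for $j+1$, both terms in the bracket are at most $\frac1{12}e^{-\Lambda_j/8}$, because $\Lambda_j\ge20$, and it follows for $j$. In total,
\begin{equation}\label{rg}
p_0\le e^{-\Lambda_0/4},
\end{equation}
and the side of the lattice has grown by a factor $O(\Lambda_0^c)$. Note that $p_0$ depends on $\Lambda_0$, $K$ and $h_0$, but not on the initial model.

It remains to combine this with Sec.~4. There, $\eta$ and the bound on the strength do not depend on $p$. We can therefore choose $\Lambda_0=O(S^2+{\cal E})$ larger than both this bound and $4\ln(4/\eta)$, and then take $p=p_0\le\eta/4$. The majority votes are distributed according to
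\[
N_{1-2p}N_{1-2p}^{-1}W=W .
\]
This proves Eqs.~(\ref{main}) and (\ref{size}).

The construction is effective, given $K$ and the $E_a$ to sufficient precision. The fields and the constant of each tile result from a computation of fixed size. It involves elementary functions, the eigenvectors $|e\rangle$ and $|o\rangle$, which are gapped within their symmetry sectors, and the iteration for Eq.~(\ref{fix}), which gains one binary digit per round. All denominators are at least $e^{-O(\Lambda_0)}$, and an error in $\varepsilon$ moves the fixed point by at most twice as much. Each of the $m+2$ stages thus loses $O(\Lambda_0)$ digits. The factor $A$ is a product of the local constants and of the contribution of the unused region. The latter is a planar Ising partition function in zero field, which is computable in polynomial time as a Pfaffian \cite{Fi66}.

We add three remarks. First, Eq.~(\ref{main}) says more than the equality of partition functions: every expectation value in the original model is exactly an expectation value in the 2D model. Second, Eq.~(\ref{main}) cannot hold in general with $J_{ij}\ge0$. Majority votes are increasing functions, so by the FKG inequality \cite{FKG} they could not reproduce an antiferromagnetic pair. Third, $L$ must grow with the energy scale. With bounded parameters, the left-hand sides of Eq.~(\ref{main}) for different $s$ differ by a factor $e^{O(L^2)}$. Hence $L^2$ is at least proportional to $\max\beta H-\min\beta H$.

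{\it 8. Optimal overhead.---}
The bound (\ref{size}) can be much improved for local models. Suppose that every term of $\beta H$ is bounded and involves a bounded number of spins, and that every spin occurs in at most $d_0=O(1)$ terms. This covers short-range lattice models in any fixed dimension. \emph{For such models the main result holds with $L=O(n\log^cn)$.}

To see this, place the spins and the terms in distinct diagonal cells of an array of side $O(n)$. Join each spin to each of its terms by a wire along the row of the spin and the column of the term. Each cell meets a bounded number of wires. A wire carries one spin on every side that it crosses. It has a factor $N_{1-2/n^2}$ in its first cell and in every cell that it passes through. Its total bias is then $u=1-O(1/n)$, which we undo by applying $N_u^{-1}$ to the corresponding argument of the Boltzmann factor of the term. That factor changes by $O(1/n)$, and remains bounded away from zero for large $n$. In the cell of $s_a$ we apply $N_{1-2p}^{-1}$ to the product of the outgoing wire factors. The result is at least $n^{-2d_0}-2p$. For $p\le\frac14n^{-2d_0}$ all cell weights thus satisfy $|\ln g_i|=O(\log n)$. We can then apply (A) directly, and by Eq.~(\ref{rg}) it suffices to take $\Lambda_0=O(\log n)$.

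If the temperature may depend on the model, we can determine the number of spins up to a constant factor. The problem of finding optimal constructions was raised in Ref.~\cite{De16}.

\emph{There is one periodic pattern $J_{ij}\in\{0,\pm1\}$ for which Eq.~(\ref{main}) holds, with $K$ and the fields finite and real, and with $\Phi$ reading $n$ single spins, on $O(n^2)$ sites for bounded-degree models with terms of bounded order, on $O(n^k)$ sites for $k$-body models with fixed $k\ge2$, and on $O(2^n)$ sites for arbitrary models. No 2D Ising model with real parameters and this readout improves any of these worst-case bounds by more than a constant factor.}

By (A) and (B) with $p=0$, it suffices for the upper bounds to find deterministic vertex models of these areas. In the first case we use the model of Sec.~4 with $S=O(n)$.

For an arbitrary model, label the rows by the configurations of one half of the spins and the columns by those of the other half. Margins of width $n$ carry the spins across all rows and columns, and each row or column checks whether its label is the actual one. The cell where the two matching lines cross supplies $W(s)$. The side is $O(2^{n/2})$.

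For a $k$-body model, expand $\beta H$ in products of at most $k$ spins. If $k=2l$, label rows and columns by sets of at most $l$ spins, and let the margins compute their products. Every term is then available in a cell of its own. If $k=2l+1$, divide the spins into $O(\sqrt n)$ groups of size $O(\sqrt n)$. Use one such panel for each group, allowing its row labels one additional spin from that group. A panel has height $O(n^{l+1/2})$ and width $O(n^l)$, including its margins. Placed side by side under a common top margin, the panels fit in a square of side $O(n^{k/2})$.

The last two lower bounds follow by counting parameters. A lattice of $L^2$ sites has fewer than $3L^2$ real parameters and finitely many possible maps $\Phi$. For each $\Phi$, the coefficients of the spin products in $\beta H$ are smooth functions of these parameters. Outside a set of models of measure zero, we therefore need $3L^2\ge\sum_{j=1}^k\binom nj$. This includes the case $k=n$.

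For the first lower bound we use a bisection argument, as in circuit layout \cite{Th79}. Take the Ising model with nonzero couplings on a 3-regular expander \cite{Ho06}, in which every bisection cuts $\Omega(n)$ edges. Choosing greedily, we find $m'=\Omega(n)$ disjoint cut edges such that no other cut edge joins two of their endpoints. View $W$ as a matrix indexed by the two halves, and fix all spins except these endpoints. Up to positive row and column factors, the resulting submatrix is a tensor product of $m'$ invertible $2\times2$ matrices. Thus $W$ has rank $2^{\Omega(n)}$ across every bisection.

Now suppose that $\Phi$ reads the $s_a$ from disjoint blocks, each contained in $D'$ consecutive rows. Order the sites row by row, and order the blocks by their first sites. Fix the spins on the $D'L$ consecutive sites that begin with the first site of block $n/2+1$. The first and the second half of the blocks are then independent, so $W$ has rank at most $2^{D'L}$ across this bisection. Hence $L=\Omega(n/D')$. For single spins this gives $\Omega(n^2)$ sites. For the local models above, the blocks of Sec.~7 have diameter $O(\log^cn)$. Among readouts of this range, our construction at fixed temperature is therefore optimal up to a power of $\log n$.

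{\it 9. Summary.---}
We have shown that the completeness of the 2D Ising model requires neither complex parameters nor a limit of infinite couplings. This answers the question of Ref.~\cite{Va08} for the model with inhomogeneous couplings. At any temperature below Onsager's, one periodic lattice reproduces the partition function and the Gibbs distribution of every discrete spin model with finite energies, and only weak real fields have to be adjusted. The overhead is polynomial in the circuit size and the total interaction strength, and nearly quadratic for local models.

The result concerns what the model can express, and is not a practical recipe. The period of the pattern and the exponent $c$ are very large, and the fields must be finely tuned for each $\beta$. We have not shown that the condition $K>K_c$ is necessary. It also remains to be decided whether the vanishing couplings can be avoided, so that the $\pm J$ model with finite fields would itself be exactly complete.

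\end{document}
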